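\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\Wtot}{W^{\mathrm{tot}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Al}{Al}
\DeclareMathOperator{\id}{id}

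\begin{document}

\title{Coherence for line bundles modulo squares and total Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer and Calm\`es raised the question of whether the twisted Witt groups
of a scheme can be assembled, functorially, into a ring graded by the Picard
group modulo squares. We construct such a ring, canonical up to isomorphism
and functorial up to multiplication by characters. We then prove that no
choices whatever make it a functor, even additively. Over a field,
functoriality on the category of Balmer and Calm\`es is possible if and only
if the field is quadratically closed. It is impossible on the Zariski open
subsets of the complex projective plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A scheme $X$ has Witt groups $W^i(X,L)$ for each integer $i$ and each line
bundle $L$. Products and push-forwards change $L$, so computations have to
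deal with all of these groups together. Up to isomorphism $W^i(X,L)$ depends
only on the class of $L$ in $\Pic(X)/2$, and it is customary to report the
answer as a ``total Witt group''
\[ \Wtot(X)=\bigoplus_{i\in \Z}\ \bigoplus_{[L]\in \Pic(X)/2} W^i(X,L). \]
See \cite{BC2} for the case of Grassmannians.

Each summand here is defined only up to a non-unique isomorphism. Balmer and
Calm\`es \cite{BC} point out that a product requires further choices, subject
to compatibility conditions, and that ``it is unclear how to make such
choices in a functorial way, when varying the scheme, under pull-back and
under push-forward.'' Their paper develops a language that avoids the
difficulty. Here we settle it. There is a preferred ring structure, and
pull-backs can be made into ring maps. But they cannot in general be made to
compose correctly, and the failure is visible on actual Witt classes.

All schemes in this paper are regular, separated, noetherian and of finite
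dimension, with $2$ invertible.

\subsection{The problem}
Following \cite{BC}, an \dfn{alignment} $A\colon L\ra L'$ between line
bundles on $X$ is an isomorphism class of pairs $(M,\phi)$, where $M$ is a
line bundle and $\phi\colon M^{2}\tens L\ra L'$ is an isomorphism. It induces
an isomorphism
\[ A_W\colon W^*(X,L)\ra W^*(X,L'). \]
Put
\[ P(X)=\Pic(X)/2, \qquad N(X)=H^1_{\text{\'et}}(X,\mu_2). \]
These are $\F_2$-vector spaces, and we write them additively. Two line bundles
can be aligned exactly when they agree in $P(X)$. The alignments
$\cO\ra \cO$ form the group $N(X)$, so this group measures the ambiguity in
each summand of $\Wtot(X)$. An element $u\in N(X)$ is the same thing as a
nondegenerate form of rank one, and we write $\ab{u}\in W^0(X,\cO)$ for its
Witt class.

\begin{defn}
\label{de:grading}
A \dfn{grading} of $X$ consists of a line bundle $L_a$ in each class
$a\in P(X)$, with $L_0=\cO$, together with alignments
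$m_{a,b}\colon L_a\tens L_b\ra L_{a+b}$. We require that $m_{a,0}$ and
$m_{0,a}$ be the unit isomorphisms, and that
\[ m_{a+b,c}\circ(m_{a,b}\tens \id)=m_{a,b+c}\circ (\id\tens m_{b,c}). \]
An \dfn{isomorphism} of gradings is a family of alignments
$A_a\colon L_a\ra L'_a$ with $A_0=\id$ and
$A_{a+b}\circ m_{a,b}=m'_{a,b}\circ(A_a\tens A_b)$.
\end{defn}

Given a grading, one multiplies $x\in W^i(X,L_a)$ and $y\in W^j(X,L_b)$ by
applying $(m_{a,b})_W$ to their usual product in $W^{i+j}(X,L_a\tens L_b)$.

For a morphism $f\colon X\ra Y$, a \dfn{lax pull-back} is a map of the form
$A_W\circ f^*$. If $f$ is proper of constant relative dimension $d$, with
relative canonical bundle $\omega_f$, there is a push-forward
\[ f_*\colon W^{*+d}(X,\omega_f\tens f^*L)\ra W^*(Y,L), \]
and a \dfn{lax push-forward} is a map of the form $f_*\circ A_W$. The question
of functoriality asks for the following structure.

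\begin{defn}
\label{de:system}
Let $\cC$ be a category of schemes. A \dfn{system of pull-backs} on $\cC$
consists of a line bundle $L_{X,a}$ in each class $a\in P(X)$, for every
object $X$, and a lax pull-back
\[ f^\sharp\colon W^*(Y,L_{Y,a})\ra W^*(X,L_{X,f^*a}) \]
for every morphism $f\colon X\ra Y$ and every $a\in P(Y)$, such that
$\id^\sharp=\id$ and $(fg)^\sharp=g^\sharp f^\sharp$.

A \dfn{system of push-forwards} is defined in the same way, using lax
push-forwards $W^{*+d}(X,L_{X,[\omega_f]+f^*a})\ra W^*(Y,L_{Y,a})$ along the
proper morphisms of constant relative dimension.
\end{defn}

This definition asks for very little. It says nothing about products, and it
constrains only the maps on Witt groups, not the alignments that induce them.

\subsection{The ring}
Every line bundle has a tautological alignment
\[ s_L=(L,\id)\colon \cO\ra L\tens L. \]
A grading therefore determines a function
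\[ q\colon P(X)\ra N(X), \qquad q(a)=m_{a,a}\circ s_{L_a}. \]
Call the grading \dfn{normalized} if $q=0$. Recall that a function $q$ between
$\F_2$-vector spaces is \dfn{quadratic} if $\beta(a,b)=q(a+b)+q(a)+q(b)$ is
bilinear.

\begin{thm}
\label{th:ring}
Let $X$ be a scheme.
\begin{enumerate}[(a)]
\item Sending a grading to $q$ gives a bijection from isomorphism classes of
gradings of $X$ to quadratic functions $P(X)\ra N(X)$.
\item Every grading makes $\Wtot(X)$ an associative, unital ring. For
$x\in W^i(X,L_a)$ and $y\in W^j(X,L_b)$ one has
\[ xy=(-1)^{ij}\ab{\beta(a,b)}\,yx. \]
\end{enumerate}
In particular normalized gradings exist, and they define a graded-commutative
ring that is unique up to isomorphism.
\end{thm}

From now on $\Wtot(X)$ carries a normalized grading unless we say otherwise.
The normalization matters: Appendix~\ref{se:real} exhibits another
graded-commutative choice that gives a non-isomorphic ring.

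\subsection{Functoriality}
We begin with what can be achieved.

\begin{thm}
\label{th:positive}
\mbox{}\par
\begin{enumerate}[(a)]
\item Fix a normalized grading on each scheme. Every $f\colon X\ra Y$
determines a nonempty set $[f]$ of ring maps $\Wtot(Y)\ra \Wtot(X)$ whose
homogeneous components are lax pull-backs. This set is a single orbit for
$\Hom(P(Y),N(X))$, where $\chi$ multiplies the component of degree $a$ by
$\ab{\chi(a)}$. One has $\id\in[\id]$ and $[g]\circ [f]\subseteq [fg]$.
\item Fix a scheme $S$. Consider the category of $S$-schemes $X$ equipped with
a section $\sigma$ for which $\sigma^*\colon N(X)\ra N(S)$ is bijective, and
of $S$-morphisms that preserve the sections. On this category one can choose
$f^\sharp\in [f]$ so that $\Wtot$ is a contravariant functor to rings.
\end{enumerate}
\end{thm}

Our main results say that the ambiguity in (a) cannot be removed. For a field
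$k$, let $\cS_k$ be the category of smooth $k$-schemes $X$ such that $\Pic(X)$
has no $2$-torsion and $k^\times\ra \cO(X)^\times/2$ is surjective. This is
the category introduced in \cite[Definition 4.1]{BC} to keep the choices under
control.

\begin{thm}
\label{th:field}
For a field $k$ of characteristic different from $2$, the following are
equivalent:
\begin{enumerate}[(i)]
\item $\cS_k$ admits a system of pull-backs;
\item $\cS_k$ admits a system of pull-backs consisting of ring maps;
\item $\cS_k$ admits a system of push-forwards;
\item every element of $k$ is a square.
\end{enumerate}
For every such field $k$, quadratically closed or not, the category of all
smooth projective $k$-varieties admits neither a system of pull-backs nor a
system of push-forwards.
\end{thm}

In each case one involution of one variety is enough to obstruct
functoriality. When $k$ has a nonsquare, the variety is the split del Pezzo
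surface of degree six.

One might hope to avoid this by excluding automorphisms and asking only for a
presheaf on the open subsets of a fixed variety. That is also impossible.

\begin{thm}
\label{th:zariski}
Let $X$ be a smooth, connected, complex projective variety of dimension at
least two that has a projective embedding of odd degree. Then the category of
nonempty Zariski open subsets of $X$, with inclusions as morphisms, admits no
system of pull-backs.
\end{thm}

The reason is that a presheaf would make every twisted form generically
similar to an unramified one. We get a contradiction from a K3 surface of
Picard rank one.

\subsection{Some background}
The category of alignments, its monoidal structure, and its action on Witt
groups are due to Balmer and Calm\`es \cite{BC}. Auel \cite{A} works with a
total Witt group defined by a fixed set of representatives, and sets the ring
structure aside.

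The existence of \emph{some} associative product follows from general
principles. Dugger \cite[Section 7]{Du} shows that a finitely generated group
of invertible objects in a symmetric monoidal category admits associative
multiplication isomorphisms. He parametrizes the choices by a second
cohomology group and stresses that they are not canonical. When the self-twists
are trivial, as they are for line bundles, commutative choices exist by
Deligne's description of strictly commutative Picard categories
\cite[Section 1.4]{De}. We use the same cocycle calculus in
Section~\ref{se:gradings}. What Theorem~\ref{th:ring} adds is a distinguished
choice that is stable under pull-back. The device of trivializing the square
of each object canonically has a close precedent in Garrel's mixed Witt ring
of an algebra with involution \cite{G}.

These general principles do not decide functoriality. Even a nonzero
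obstruction among the alignments would not suffice, because $N(X)$ need not
act faithfully on twisted Witt groups. The proofs of
Theorems~\ref{th:field} and~\ref{th:zariski} construct Witt classes that
detect the failure.

\subsection{Organization of the paper}
Section~\ref{se:review} collects what we need about alignments and Witt
groups. Section~\ref{se:gradings} proves a coherence lemma and classifies
gradings. Theorems~\ref{th:ring} and~\ref{th:positive} are deduced in
Section~\ref{se:rings}. Sections~\ref{se:involution} and~\ref{se:zariski}
prove Theorems~\ref{th:field} and~\ref{th:zariski}, respectively.

\section{Review of alignments and Witt groups}
\label{se:review}

In this section we fix notation and state the results that we quote.

\subsection{Alignments}
Two pairs $(M,\phi)$ and $(M',\phi')$ define the same alignment if there is an
isomorphism $\tau\colon M\ra M'$ with $\phi'\circ(\tau^2\tens\id)=\phi$. To
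compose or tensor two alignments, one tensors their bundles $M$ and composes
or tensors their maps $\phi$. An isomorphism of line bundles is an alignment
with $M=\cO$. In this way one obtains a symmetric monoidal groupoid $\Al(X)$
in which every object is invertible, and pull-back is a symmetric monoidal
functor \cite[Section 1]{BC}. We suppress the associativity and unit
isomorphisms, as well as the isomorphisms $(fg)^*\iso g^*f^*$.

For $u\in N(X)$ and an alignment $A$, write $u\cdot A$ for $u\tens A$. Since
tensoring with any object is an equivalence, $N(X)$ acts freely and
transitively on each nonempty set of alignments $L\ra L'$. By functoriality of
the tensor product, a factor $u$ can be pulled out of either term of a
composite or of a tensor product.

\begin{lemma}
\label{le:square}
For any alignment $A\colon L\ra L'$ one has $(A\tens A)\circ s_L=s_{L'}$. For
any morphism $f$ one has $f^*s_L=s_{f^*L}$.
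\end{lemma}

\begin{proof}
If $A=(M,\phi)$ then $(A\tens A)\circ s_L$ is represented by
$(M^2\tens L,\phi\tens\phi)$. The map $\tau=\phi$ identifies this pair with
$(L',\id)$. The second statement holds by definition.
\end{proof}

\subsection{Witt groups}
We use the following facts.
\begin{enumerate}[(W1)]
\item There are products
$W^i(X,L)\tens W^j(X,L')\ra W^{i+j}(X,L\tens L')$. They are associative,
unital, and compatible with pull-back. They commute up to $(-1)^{ij}$ and the
symmetry $L\tens L'\iso L'\tens L$ \cite{GN}.
\item One has $(B\circ A)_W=B_W\circ A_W$ and
$(A\tens B)_W(x\cdot y)=A_W(x)\cdot B_W(y)$ \cite[Proposition 2.7]{BC}.
Moreover
\[ f^*\circ A_W=(f^*A)_W\circ f^*, \qquad
A_W\circ f_*=f_*\circ (\id_{\omega_f}\tens f^*A)_W \]
by \cite[Corollary 3.2]{BC}.
\item A composite of lax push-forwards is a lax push-forward along the
composite morphism \cite[Proposition 3.6]{BC}. If $f'$ and $g'$ are the base
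changes of a proper map $f$ and a map $g$ in a Tor-independent cartesian
square, then $g^*f_*=f'_*g'^*$, with the twists identified by base change for
$\omega_f$ \cite[Section 5]{CH}.
\item $W^0(X,L)$ is the classical Witt group of nondegenerate symmetric
$L$-valued forms \cite{Ba}.
\end{enumerate}

The map $(M,\phi)_W$ is defined by tensoring with the rank one form
$M\tens M\ra M^2$ and then applying $\phi$. Hence
$(u\cdot A)_W=\ab{u}A_W$. Note also that $u\mapsto \ab{u}$ is injective,
because $u$ is the signed discriminant of $\ab{u}$.

\section{Coherence and the classification of gradings}
\label{se:gradings}

In this section we work entirely inside $\Al(X)$.

\subsection{Formal alignments}
Fix line bundles $L_i$, indexed by any set. Consider finite tensor words in
the symbols $L_i$ and $L_i^{-1}$. Each word has a total exponent in each
$L_i$. Two words with the same exponents are related by a \dfn{canonical
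isomorphism}. To define it, choose local generators of the $L_i$ and the dual
generators of the $L_i^{-1}$, and send the resulting generator of the first
word to that of the second. Rescaling a generator multiplies both sides by the
same unit, so the local isomorphisms are independent of choices and glue.

Call an alignment between two words \dfn{formal} if it is represented by a
pair $(M,\phi)$ in which $M$ is a word and $\phi$ is canonical. Composites and
tensor products of formal alignments are formal. So are the associativity,
unit and symmetry isomorphisms, and the alignments $s_w$ for words $w$.

\begin{lemma}[Coherence]
\label{le:coherence}
If the exponents of two words agree modulo $2$, there is exactly one formal
alignment from the first to the second.
\end{lemma}

\begin{proof}
The exponents of $M$ must be half the differences of those of the two words,
and any word with these exponents will do. If $M$ and $M'$ are two choices,
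let $\tau\colon M\ra M'$ be canonical. Then $\phi$ and
$\phi'\circ(\tau^2\tens\id)$ are both canonical, so they are equal.
\end{proof}

\subsection{Classification}
To handle pull-backs we need a slight extension of
Definition~\ref{de:grading}. Let $V$ be an $\F_2$-vector space and
$h\colon V\ra P(X)$ a linear map. A \dfn{grading over $h$} is defined as
before, except that the indices lie in $V$ and $L_a$ has class $h(a)$. It has
an associated function $q\colon V\ra N(X)$.

\begin{prop}
\label{pr:classify}
Let $h\colon V\ra P(X)$ be linear.
\begin{enumerate}[(a)]
\item Sending a grading over $h$ to $q$ gives a bijection from isomorphism
classes to quadratic functions $V\ra N(X)$.
\item If $t\colon L_a\tens L_b\ra L_b\tens L_a$ is the symmetry, then
$m_{b,a}\circ t=\beta(a,b)\cdot m_{a,b}$.
\item The group $\Hom(V,N(X))$ acts freely and transitively on the
isomorphisms between two isomorphic gradings, by
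$A_a\mapsto \chi(a)\cdot A_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N=N(X)$. The function $q$ is an isomorphism invariant, since
Lemma~\ref{le:square} gives
\[ m'_{a,a}\circ s_{L'_a}=m'_{a,a}\circ(A_a\tens A_a)\circ s_{L_a}
=A_0\circ m_{a,a}\circ s_{L_a}. \]

We first construct one grading. Choose an ordered basis $(e_i)$ of $V$ and a
line bundle $L_i$ in each class $h(e_i)$. For $a=\sum a_ie_i$, let $L_a$ be
the product of those $L_i$ with $a_i=1$. Let
$m^0_{a,b}\colon L_a\tens L_b\ra L_{a+b}$ be the formal alignment. By
Lemma~\ref{le:coherence} this is a grading, and it satisfies
\[ m^0_{a,a}\circ s_{L_a}=\id, \qquad m^0_{b,a}\circ t=m^0_{a,b}. \]

Any grading can be transported along a family of alignments to one that uses
these same bundles $L_a$. It then has the form
$m_{a,b}=c(a,b)\cdot m^0_{a,b}$ for a unique function
$c\colon V\times V\ra N$. The unit and associativity conditions say precisely
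that
\[ c(a,0)=c(0,a)=0, \qquad c(a+b,d)+c(a,b)=c(a,b+d)+c(b,d). \]
A family $\chi(a)\cdot\id$ with $\chi(0)=0$ is an isomorphism from the grading
for $c$ to the grading for $c'$ exactly when
\[ c(a,b)+c'(a,b)=\chi(a)+\chi(b)+\chi(a+b). \]
This proves (c), and it identifies isomorphism classes of gradings with
$H^2(V;N)$. Furthermore,
\[ q(a)=c(a,a), \qquad m_{b,a}\circ t=\bigl(c(a,b)+c(b,a)\bigr)\cdot m_{a,b}. \]

Let $E$ be the central extension of $V$ by $N$ defined by $c$. Any lift of $a$
to $E$ has square $q(a)$. The commutator of lifts of $a$ and $b$ is
$c(a,b)+c(b,a)$, and it is bilinear because the extension is central. The
identity $(xy)^2=x^2y^2[y,x]$ in $E$ shows that this commutator is
$\beta(a,b)$. So $q$ is quadratic, and (b) holds.

The map $c\mapsto q$ is additive. If $q=0$ then every element of $E$ has
square one. In that case $E$ is an $\F_2$-vector space, the extension splits,
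and $c$ is a coboundary. This proves injectivity in (a). Finally, any
quadratic function $q$ comes from the bilinear cocycle
\[ c(a,b)=\sum_i a_ib_i\,q(e_i)+\sum_{i<j}a_ib_j\,\beta(e_i,e_j). \qedhere \]
\end{proof}

\section{Total Witt rings}
\label{se:rings}

We now apply the classification to Witt groups.

\begin{proof}[Proof of Theorem~\ref{th:ring}]
Part (a) is Proposition~\ref{pr:classify}(a) with $h=\id$. For (b), take
homogeneous elements $x,y,z$ of degrees $a,b,c\in P(X)$. By (W1) and (W2), the
elements $(xy)z$ and $x(yz)$ are the images of a single class in
$W^*(X,L_a\tens L_b\tens L_c)$ under the two alignments in the associativity
condition. Hence they are equal. The unit conditions show that
$1\in W^0(X,\cO)$ is a unit. The commutation rule follows from (W1) and
Proposition~\ref{pr:classify}(b). By (W2), an isomorphism of gradings induces
an isomorphism of rings.
\end{proof}

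\begin{proof}[Proof of Theorem~\ref{th:positive}]
Write $\lambda_X$ for the normalized grading chosen on $X$. A morphism
$f\colon X\ra Y$ gives two gradings over $f^*\colon P(Y)\ra P(X)$. The first,
$f^*\lambda_Y$, is obtained by pulling back the bundles and alignments of
$\lambda_Y$. The second, $\lambda_Xf^*$, is obtained by reindexing
$\lambda_X$. Both have $q=0$, the first by Lemma~\ref{le:square}. By
Proposition~\ref{pr:classify}, the isomorphisms
\[ A\colon f^*\lambda_Y\ra \lambda_Xf^* \]
form a torsor under $\Hom(P(Y),N(X))$. Each of them gives a map with
components $(A_a)_W\circ f^*$, which is a ring map by (W1) and (W2). Let $[f]$
be the set of these maps. If $A$ and $B$ are such isomorphisms for composable
maps $f$ and $g$, then $B_{f^*a}\circ g^*A_a$ is one for $fg$, and by (W2) it
induces the composite ring map. This proves (a).

For (b), choose for each object $(X,\sigma_X)$ an isomorphism
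$I_X\colon \sigma_X^*\lambda_X\ra \lambda_S\sigma_X^*$. Let $f\colon X\ra Y$
satisfy $f\sigma_X=\sigma_Y$. The rule
\[ A\longmapsto \bigl((I_X)_{f^*a}\circ \sigma_X^*A_a\bigr)_{a\in P(Y)} \]
sends isomorphisms $f^*\lambda_Y\ra\lambda_Xf^*$ to isomorphisms
$\sigma_Y^*\lambda_Y\ra\lambda_S\sigma_Y^*$. It is a map of torsors over
\[ \sigma_X^*\colon \Hom(P(Y),N(X))\ra \Hom(P(Y),N(S)), \]
and this homomorphism is bijective by hypothesis. So there is a unique $A$
that is sent to $I_Y$. Let $f^\sharp$ be the ring map that it induces. The
condition characterizing $A$ holds for identities and is preserved by
composition, so uniqueness gives functoriality.
\end{proof}

\begin{remark}
If $X\in\cS_k$ has a rational point, the Kummer sequence shows that evaluation
at that point is a bijection $N(X)\ra N(k)$. Thus
Theorem~\ref{th:positive}(b) applies to the pointed objects of $\cS_k$.
\end{remark}

\section{An involution that does not lift}
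\label{se:involution}

Here we prove Theorem~\ref{th:field}. One construction over a general base
supplies all of the counterexamples.

\begin{prop}
\label{pr:involution}
Let $S$ be a connected scheme, let $R$ be a line bundle on $S$, and put
$M=R^2$. Suppose that $\phi\colon M^2\ra\cO$ is an isomorphism for which
$u=(M,\phi)$ is nonzero in $N(S)$. Then there exist a smooth projective
$S$-scheme $X$ of relative dimension two, an involution $g$ of $X$ over $S$,
and a $g$-invariant class $a\in P(X)$ with the following property. For every
line bundle $L$ in the class $a$, and every lax pull-back
\[ F\colon W^1(X,L)\ra W^1(X,L) \]
along $g$, one has $F^2\neq \id$.
\end{prop}

\subsection{The construction}
We omit from the notation pull-backs along the evident projections. Let
$h\colon Y\ra S$ be the bundle of lines in $V=\cO\oplus M$, with tautological
subbundle $T\subset V$. The two summands give sections $y_0$ and $y_1$, with
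$y_0^*T=\cO$ and $y_1^*T=M$. Consider the isomorphism
\[ \gamma\colon V\tens M=M\oplus M^2\ra \cO\oplus M=V, \qquad
\gamma(m,n)=(\phi(n),m). \]
It satisfies $\gamma\circ(\gamma\tens\id_M)=\id_V\tens\phi$. So it induces an
involution $g_1$ of $Y$ that exchanges $y_0$ and $y_1$. It also restricts to
an isomorphism $\rho\colon T\tens M\ra g_1^*T$, and
\begin{equation}
\label{eq:rho}
g_1^*\rho\circ(\rho\tens\id_M)=\id_T\tens\phi.
\end{equation}

Let $g_2$ be the involution $z\mapsto 1/z$ of $\PP^1_S$. Let $X$ be the blow-up
of $Y\times_S\PP^1_S$ along the disjoint sections $(y_0,0)$ and
$(y_1,\infty)$, with exceptional divisors $E_0$ and $E_1$. Then
$g_1\times g_2$ lifts to an involution $g$ of $X$ that exchanges $E_0$ and
$E_1$. Define
\[ \Lambda=T\tens\cO(E_0+E_1), \qquad a=[\Lambda]\in P(X). \]

The scheme $X$ is obtained from $S$ by forming two projective bundles and
blowing up two regular centers of codimension two. These operations preserve
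the global units and add free summands to the Picard group. The Kummer
sequence therefore gives $N(X)=N(S)$. In particular $g$ acts trivially on
$N(X)$.

\begin{lemma}
\label{le:obstruction}
The class $a$ is $g$-invariant. For every $L$ in this class and every
alignment $A\colon g^*L\ra L$, one has $A\circ g^*A=u\cdot\id_L$.
\end{lemma}

\begin{proof}
Since $M=R^2$, the pair $B=(R,\rho)$ is an alignment $T\ra g^*T$. By
(\ref{eq:rho}) the composite $g^*B\circ B$ is represented by
$(R\tens R,\id_T\tens\phi)$, so it equals $u\cdot\id_T$. The divisor $E_0+E_1$
is $g$-invariant, so the action of $g$ on rational functions lifts $g$ to an
involution of $\cO(E_0+E_1)$. Tensoring this lift with $B^{-1}$ gives an
alignment $A_0\colon g^*\Lambda\ra \Lambda$. Since $u=-u$, it satisfies
$A_0\circ g^*A_0=u\cdot\id$.

For general $L$ choose an alignment $C\colon \Lambda\ra L$, and put
$A_1=C\circ A_0\circ (g^*C)^{-1}$. Then
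\[ A_1\circ g^*A_1=C\circ(u\cdot\id)\circ C^{-1}=u\cdot\id. \]
Any other alignment $g^*L\ra L$ has the form $v\cdot A_1$ with $v\in N(X)$.
This changes the composite by $v+g^*v=2v=0$.
\end{proof}

It remains to find a Witt class on which $u$ acts nontrivially. The
exceptional divisors were introduced for this purpose.

\begin{lemma}
\label{le:detect}
There is a class $w\in W^1(X,\Lambda)$ such that $\ab{u}w\neq w$.
\end{lemma}

\begin{proof}
Let $i\colon E_0\ra X$ be the inclusion, so that $\omega_i=i^*\cO(E_0)$. The
bundle $T$ is trivial on $E_0$, and $E_0$ is disjoint from $E_1$. Hence
$i^*\Lambda\iso\omega_i$, and $\omega_i\tens i^*\Lambda$ is a square. Choose
an alignment $B\colon \cO\ra \omega_i\tens i^*\Lambda$ and define
\[ w=i_*\bigl(B_W(1)\bigr)\in W^1(X,\Lambda). \]

Let $j\colon Y\ra X$ be the strict transform of $Y\times\{0\}$. It is disjoint
from $E_1$, and it meets $E_0$ transversally along the section $y_0$. This
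section is the zero scheme of $T\ra V/\cO=M$, so
$\cO(y_0)\iso T^{-1}\tens M$. Thus
\[ j^*\Lambda\iso T\tens\cO(y_0)\iso M, \qquad \omega_h\iso T^2\tens M^{-1}. \]
Both bundles are squares, so we may choose an alignment
$C\colon j^*\Lambda\ra\omega_h$. Define
\[ \theta=h_*\circ C_W\circ j^*\colon W^1(X,\Lambda)\ra W^0(S,\cO). \]
By (W2), the map $\theta$ commutes with multiplication by $\ab{u}$.

By base change for the transversal intersection, $j^*w$ is the image of
$1\in W^0(S,\cO)$ under a lax push-forward along $y_0$. So by (W3), $\theta(w)$
is the image of $1$ under a lax push-forward along $hy_0=\id_S$. In other
words, $\theta(w)=\ab{v}$ for some $v\in N(S)$. Since $u\neq 0$, we conclude
that
\[ \theta(\ab{u}w)=\ab{u+v}\neq\ab{v}=\theta(w). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:involution}]
Let $F=A_W\circ g^*$. By (W2) and Lemma~\ref{le:obstruction}, the map
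$F^2=(A\circ g^*A)_W$ is multiplication by $\ab{u}$. Any alignment
$\Lambda\ra L$ induces an isomorphism on $W^1$ that commutes with $\ab{u}$. So
$F^2\neq\id$ by Lemma~\ref{le:detect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:field}]
Suppose (iv) holds. For $X\in\cS_k$, both outer terms in the Kummer sequence
\[ 0\ra \cO(X)^\times/2\ra N(X)\ra \Pic(X)[2]\ra 0 \]
vanish. So there is exactly one alignment between any two line bundles of the
same class in $P(X)$. Lax pull-backs and lax push-forwards with a given source
and target are then unique, and hence functorial. The pull-backs are ring maps
by Theorem~\ref{th:positive}(a). This proves (ii) and (iii), and (ii) implies
(i).

A category containing the involution $g$ of Proposition~\ref{pr:involution}
has no system of pull-backs, since such a system would give
$(g^\sharp)^2=\id$ on $W^1(X,L_{X,a})$. By base change, $g_*$ agrees with
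$(g^{-1})^*=g^*$ up to an alignment. So a lax push-forward along $g$ is a lax
pull-back along $g$, and there is no system of push-forwards either.

Suppose $d\in k^\times$ is not a square. Apply the proposition with
$S=\Spec k$, $R=\cO$, and $\phi$ equal to multiplication by $d$. Then $X$ is
the blow-up of $\PP^1\times\PP^1$ at $(0,0)$ and $(\infty,\infty)$. It is
smooth and projective, with Picard group $\Z^4$ and unit group $k^\times$, so
it lies in $\cS_k$. Hence (i), (ii) and (iii) all fail, and the last statement
of the theorem holds for $k$.

Finally, suppose $k$ is quadratically closed. Let $S$ be the elliptic curve
$y^2=x^3-x$. Its $2$-torsion is rational, so the field generated by its
$4$-torsion is a Galois extension of $k$ of $2$-power degree. Since $k$ has no
quadratic extensions, this field is $k$. Thus $S$ has a line bundle $R$ of
order $4$. The bundle $M=R^2$ is nontrivial, so $(M,\phi)\neq 0$ for any
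trivialization $\phi$ of $M^2$. The proposition now gives a smooth projective
threefold, which completes the proof.
\end{proof}

\section{Restriction to open subsets}
\label{se:zariski}

This section proves Theorem~\ref{th:zariski}. We first derive a concrete
consequence from a system of pull-backs, and then construct a form that
violates it.

Let $X$ be a connected scheme with function field $K$. Let $U\subseteq X$ be
a nonempty open subset, and let $w\in W^0(U,L)$. A nonzero rational section
$t$ of $L$ trivializes $L$ at the generic point, and so gives a class
$w_t\in W(K)$. A class in $W(K)$ is \dfn{unramified} on $U$ if its second
residue vanishes along every prime divisor of $U$. Classes that come from
$W^0(U,\cO)$ are unramified on $U$.

\begin{lemma}
\label{le:unramified}
Suppose that the nonempty open subsets of $X$ admit a system of pull-backs.
Then for every $U$, $L$ and $w$ as above, there is a $t$ such that $w_t$ is
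unramified on $U$.
\end{lemma}

\begin{proof}
Write $r_{V,V'}$ for the map that the system assigns to an inclusion
$V'\subseteq V$. We first normalize the untwisted summands. Let
$A_{V,V'}\colon L_{V,0}|_{V'}\ra L_{V',0}$ be an alignment that induces
$r_{V,V'}$ in degree $0\in P(V)$. Choose an alignment
$B\colon\cO_X\ra L_{X,0}$, and put $B_V=A_{X,V}\circ B|_V$. The equation
$r_{V,V'}r_{X,V}=r_{X,V'}$ shows that the two alignments
\[ A_{V,V'}\circ B_V|_{V'}\quad\text{and}\quad B_{V'} \]
have the same effect on $1\in W^0(V',\cO)$. Since $v\mapsto\ab{v}$ is
injective, they are equal. Use $B_V$ to identify $W^0(V,L_{V,0})$ with
$W^0(V,\cO)$. Then in degree $0$ the maps $r_{V,V'}$ become the ordinary
restriction maps.

An alignment changes the generic fiber of a form only by a scalar. So we may
assume that $L=L_{U,a}$ for some $a\in P(U)$. For each nonempty open
$V\subseteq U$ on which $L$ is trivial, we obtain a class
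$r_{U,V}(w)\in W^0(V,\cO)$. By functoriality these classes agree on
intersections. They therefore all have the same image in $W(K)$. This image
has the form $w_t$, because $r_{U,V}$ is a lax pull-back. It is unramified on
each $V$, and these open sets cover $U$.
\end{proof}

\begin{lemma}
\label{le:norm}
Let $w\in W^0(U,L)$ be the class of a form of even rank, and let
$\pi\colon\tilde U\ra U$ be the \'etale double cover defined by its signed
discriminant. If some $w_t$ is unramified on $U$, then $[L]$ lies in the image
of $\pi_*\colon P(\tilde U)\ra P(U)$.
\end{lemma}

\begin{proof}
Let $D$ be a prime divisor of $U$ that occurs with odd multiplicity in the
divisor of $t$. Over the local ring at $D$, the form $w_t$ is a unimodular
form multiplied by an odd power of a uniformizer. Its second residue is thus a
scalar multiple of the reduction of that unimodular form. The residue
vanishes, so its signed discriminant is a square in the function field of
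$D$. Since the rank is even, scaling does not change this discriminant. Hence
$\pi$ splits over the generic point of $D$, and $D=\pi_*D'$ for a prime
divisor $D'$ of $\tilde U$. The class $[L]\in P(U)$ is the sum of the classes
of these divisors $D$.
\end{proof}

\subsection{A net of quadrics}
We need two facts from complex geometry.
\begin{enumerate}[(1)]
\item There is a smooth plane sextic $C$ such that the double cover of $\PP^2$
branched along $C$ has Picard group of rank one \cite{EJ}.
\item Every smooth complex plane curve is defined by the determinant of a
symmetric matrix of linear forms \cite[Section 4]{Be}.
\end{enumerate}
The double cover in (1) is a K3 surface, so its Picard group is torsion-free.
The pull-back of $\cO(1)$ has self-intersection $2$, and therefore generates
it.

Fix such a sextic $C$, and write its equation as $\det Q$, where $Q$ is a
symmetric $6\times 6$ matrix of linear forms in $x_0,x_1,x_2$. For $n\geq 2$
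let $U_n\subset\PP^n$ be the open set where $\det Q\neq 0$. The matrix $Q$
defines a class in $W^0(U_n,\cO(1))$. Let $\pi_n\colon \tilde U_n\ra U_n$ be
its discriminant cover.

\begin{lemma}
\label{le:k3}
The class $H$ of $\cO(1)$ is nonzero in $P(U_n)$, and the map
$(\pi_n)_*\colon P(\tilde U_n)\ra P(U_n)$ is zero.
\end{lemma}

\begin{proof}
The complement of $U_n$ is an irreducible hypersurface of degree six, so
$\Pic(U_n)$ is cyclic of order six with generator $\cO(1)$. This proves the
first claim.

The projection $U_n\ra U_2$ is a vector bundle, and so is
$\tilde U_n\ra\tilde U_2$. The surface $\tilde U_2$ is open in the K3 surface
above. Hence $\Pic(\tilde U_n)$ is generated by $\pi_n^*\cO(1)$, and
$(\pi_n)_*\pi_n^*H=2H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zariski}]
Let $n=\dim X$. A general linear projection gives a finite surjective morphism
$\psi\colon X\ra\PP^n$ of odd degree $d$. Put $U=\psi^{-1}(U_n)$ and
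$L=\psi^*\cO(1)$, and let $w\in W^0(U,L)$ be the class of $\psi^*Q$. Its
discriminant cover is $\tilde U=U\times_{U_n}\tilde U_n$, with projections
$\pi$ and $\tilde\psi$.

Suppose that a system of pull-backs exists. Lemmas~\ref{le:unramified}
and~\ref{le:norm} give a class $z\in P(\tilde U)$ with $\pi_*z=[L]$. Pushing
divisor classes forward to $U_n$, we find that
\[ H=dH=\psi_*[L]=\psi_*\pi_*z=(\pi_n)_*\tilde\psi_*z \]
in $P(U_n)$. By Lemma~\ref{le:k3} the left side is nonzero and the right side
is zero. This contradiction completes the proof.
\end{proof}

\appendix
\section{A short real example}
\label{se:real}

We show that different gradings can give non-isomorphic rings, even when both
rings are graded-commutative.

Let $X$ be the real quadric $x^2+y^2+z^2=t^2$ in $\PP^3$. Then
$X_\C\iso\PP^1\times\PP^1$, and conjugation exchanges the two rulings. So
$\Pic(X)$ is infinite cyclic with generator $L=\cO(1)$, and $P(X)=\{0,a\}$
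where $a=[L]$. Also $N(X)\iso\Z/2$, generated by the form $\ab{-1}$. By
Theorem~\ref{th:ring} there are two gradings up to isomorphism, and both have
$\beta=0$. In both we may take $L_a=L$.

\begin{prop}
The two gradings give non-isomorphic rings.
\end{prop}

\begin{proof}
Let $p\colon X_\C\ra X$ be the projection. The norm of $\cO(1,0)$ is $L$. So
the norm form on $p_*\cO(1,0)$ defines a class $w\in W^0(X,L)$, whose generic
fiber is a scalar multiple of $\ab{1,1}$.

Apply Theorem~\ref{th:positive}(a) to the inclusion of the generic point. It
shows that in the normalized ring the element $w^2\in W^0(X,\cO)$ has generic
fiber $\ab{1,1}^2=4$. The Witt group of a connected regular scheme of
dimension at most three injects into that of its function field \cite{BW}.
Hence $w^2=4$. The other grading changes $m_{a,a}$ by the form $\ab{-1}$, so
in the other ring $w^2=-4$. That ring therefore has no homomorphism to $\Z$.

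The normalized ring does have one. By Theorem~\ref{th:positive}(a), a real
point of $X$ gives a ring map to $\Wtot(\Spec\R)=\Z[\epsilon^{\pm1}]$, where
$\epsilon$ is the periodicity class in degree $4$. Now send $\epsilon$ to $1$.
\end{proof}

\end{document}
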